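\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\ee{\mathrm{e}}
\def\Dcal{\mathcal{D}}
\newcommand{\MRnorm}[1]{\lVert #1\rVert_{X}}
\DeclareMathOperator{\vol}{vol}

\title{The error term in the count of Markov triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove unconditionally that the number of Markov triples with largest entry at most $x$ is $C(\log(3x))^2+O_\eps(\log x/(\log\log x)^{7/4-\eps})$. The best earlier exponent was $1/2$, obtained by Risager from the quasi-Riemann hypothesis. The proof rests on a new Diophantine estimate for the supporting lines of the McShane--Rivin ball, and on a passage to primitive lattice points that loses almost nothing.
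\end{abstract}
\maketitle

\section{Introduction}
The solutions in integers $0<p\le q\le r$ of
\[p^2+q^2+r^2=3pqr\]
are the Markov triples. Let $M(x)$ be the number of them with $r\le x$. Zagier \cite{Za} showed that $M(x)$ differs from $C(\log(3x))^2$, where $C=0.1807171\ldots$, by $O(\log x(\log\log x)^2)$. McShane and Rivin \cite{MR1,MR2} removed one factor $\log\log x$. Recently Risager \cite{Ri} obtained the error terms
\[
O\left(\frac{\log x(\log\log\log x)^{1/10}}{(\log\log x)^{3/10}}\right)\quad\text{and}\quad O\left(\frac{\log x}{(\log\log x)^{1/2}}\right).
\]
The second needs the quasi-Riemann hypothesis, a proof of which has been announced in \cite{OAI}. We improve both, without using that hypothesis.

\begin{thm}\label{thm:main}
For every $\eps>0$ we have, as $x\to\infty$,
\[
M(x)=C(\log(3x))^2+O_\eps\left(\frac{\log x}{(\log\log x)^{7/4-\eps}}\right).
\]
\end{thm}

McShane and Rivin \cite[Conj.~4.3]{MR2} conjecture that the error is $O_\eps((\log x)^{1/2+\eps})$. We do not prove this, nor any saving of a power of $\log x$.

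We add three comments.
\begin{enumerate}
\item As in \cite{MR1,Ri} we count primitive lattice points in the dilates $RB_X$ of a convex body. For \emph{all} lattice points Risager proves the error $O(R/(\log R)^{3/2})$. The exponent comes from Liouville's inequality: an extreme supporting line at a corner of height $A$ makes an angle at least $\exp(-O(A^2))$ with a given rational direction. Theorem~\ref{thm:separation} replaces $A^2$ by $A^{4/3}\log A$, and this turns $3/2$ into $7/4$. Its proof borrows the auxiliary polynomial from the theory of $G$-functions \cite{Bo}, the Wronskian from the Thue--Siegel--Roth method, and the descent to a subvariety of small height from Faltings \cite{Fa}.
\item In \cite{Ri} M\"obius inversion costs at least a factor $\log R$. We keep the oscillation of the lattice point error, as Walfisz \cite{Wf} and Liu \cite{Li} do for Euler's function. Their exponential sum estimates alone would cost $(\log R)^{2/3+\eps}$. Lemma~\ref{lem:short} lowers the cost to $(\log R)^\eps$.
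\item Any exponent larger than $2$ in Theorem~\ref{thm:main} would imply that $B_X$ has no supporting line of rational slope at a point of irrational direction; see Remark~\ref{rem:barrier}. We have not been able to prove this irrationality statement, or to reach the exponent $2$.
\end{enumerate}

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ and $|\cdot|_\infty$ for the $\ell^1$ and maximum norms, $h(\cdot)$ for the absolute logarithmic Weil height, and $\ee(t)=e^{2\pi it}$.

\section{The modular torus and its norm ball}
The facts in this section come from \cite{MR1,MR2,DLN}. We quote them in the form given in \cite[Secs.~2--3]{Ri}.

Let $X$ be the modular punctured torus. Its oriented simple closed geodesics correspond to the primitive vectors $w\in\ZZ^2$, and their lengths are the values $\MRnorm{w}$ of a norm on $\RR^2$ with strictly convex unit ball $B_X$. Let $N_X(R)$ and $P_X(R)$ count the lattice points and the primitive lattice points in $RB_X$. For $x\ge2$,
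\begin{equation}\label{eq:markov}
M(x)=\tfrac1{12}P_X\bigl(2\operatorname{arcosh}(3x/2)\bigr)+1 .
\end{equation}

\subsection{Traces and supporting functionals}
For primitive $w$ the trace $t_w=2\cosh(\MRnorm w/2)$ is an integer $\ge3$. Every basis $u,v$ of $\ZZ^2$ satisfies the Fricke identities
\begin{equation}\label{eq:fricke}
t_{u+v}+t_{u-v}=t_ut_v,\qquad t_{u+v}t_{u-v}=t_u^2+t_v^2 .
\end{equation}
Define $r>1$ by $r+r^{-1}=t_u$, and put
\[
\alpha_+=\frac{rt_v-t_{u-v}}{r-r^{-1}},\qquad \alpha_-=t_v-\alpha_+ .
\]
As formal consequences of \eqref{eq:fricke} we have
\begin{equation}\label{eq:alpha}
t_{v+ju}=\alpha_+r^j+\alpha_-r^{-j}\quad(j\in\ZZ),\qquad \alpha_+\alpha_-=\frac{t_u^2}{t_u^2-4}.
\end{equation}
Clearly $h(r)\ll|u|$ and $h(\alpha_+)\ll|u|+|v|$.

A linear functional $\lambda$ is \emph{supporting} at $w$ if $\lambda\le\MRnorm{\cdot}$ with equality at $w$. Let $\lambda_{u|v}$ be the limit, as $t\to0^+$, of the supporting functionals at $u+tv$. It depends on $v$ only modulo $u$, and
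\begin{equation}\label{eq:lambda}
\lambda_{u|v}(u)=2\log r,\qquad\lambda_{u|v}(v)=2\log\alpha_+ .
\end{equation}
By \cite[Lemma~5]{Ri} there is a constant $M_1$ with
\begin{equation}\label{eq:liouville}
|\lambda_{u|v}(k)|\ge\exp(-M_1|k||u|^2)\qquad(0\ne k\in\ZZ^2).
\end{equation}

\subsection{Normal turn}
Remove from $\partial B_X$ the corners $w/\MRnorm w$ with $w$ primitive and $|w|_\infty\le H$. We call the remaining open arcs the \emph{arcs of level $H$}. Doan, Li and Nguyen \cite[Thm.~1.1]{DLN} proved that, for some $\kappa>0$, the normal turns by a total angle $O(e^{-\kappa H})$ along these arcs. A supporting functional is a Lipschitz function of its unit normal. Hence
\begin{equation}\label{eq:turn}
|\lambda-\lambda'|\ll e^{-\kappa H}
\end{equation}
whenever $\lambda,\lambda'$ are supporting at points of the same arc of level $H$, or are limits of such functionals.

\section{Separating supporting lines from rational directions}
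\begin{thm}\label{thm:separation}
There is a constant $C_0$ such that, for every basis $u,v$ of $\ZZ^2$ and every nonzero $k\in\ZZ^2$,
\[
|\lambda_{u|v}(k)|\ge\exp\bigl(-C_0(|k||u|)^{4/3}\log(2|u|)\bigr).
\]
\end{thm}

The proof occupies this section. Put
\[
A=|u|_1,\qquad\lambda=\lambda_{u|v},\qquad\Lambda=\tfrac12\lambda(k),\qquad V=|k|A^{4/3}\log A .
\]
By \eqref{eq:liouville} we have $\Lambda\ne0$, and the theorem holds if $A$ is bounded or $|k|>A^2$. So we assume that $A$ is large, $|k|\le A^2$ and $|\Lambda|\le e^{-V}$, and we prove that $-\log|\Lambda|\ll V$.

We compare $\lambda$ with the functional at a much lower corner. Their difference is the logarithm of an integral power series in two variables, evaluated at an algebraic point very near the origin. We show that the value of this series cannot be well approximated by a number of small height.

\subsection{An intermediate corner}
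Start from the two signed standard basis vectors whose cone contains $u$. Repeatedly replace one member of the current basis by the sum of both, keeping $u$ in the cone. Eventually the sum is $u$, and the two summands are the \emph{parents} of $u$. At this last step keep $u$ and its longer parent. One parent is congruent to $v$ modulo $u$, so we may assume that $v$ is a parent of $u$.

Put $B_0=A^{2/3}(\log A)^{1/2}$. Let $b,c$ be the first basis in this process with $|b|_1,|c|_1>B_0$. Here $c$ is the vector just added, and $a=c-b$ is the one it replaced. With $B=|b|_1$ we have $|a|_1\le B_0<B$.

Let $\mathcal C$ be the closed cone spanned by $b$ and $c$. For $w=ib+jc\in\mathcal C$ put $\rho(w)=i+j$, and let $\rho=\rho(u)$. Then
\begin{equation}\label{eq:rho}
\rho B\le A\le2\rho B,\qquad \rho^2\log A\le B(\log A)^{-1/2}.
\end{equation}
Put $\lambda'=\lambda_{a|b}$ and $\beta=e^{-\lambda'(k)/2}$. Choose $b_0\equiv b$ modulo $a$ with $|b_0|\ll|a|$. The coordinates of $k$ in the basis $a,b_0$ are $O(|k||a|)$, so \eqref{eq:lambda} gives
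\begin{equation}\label{eq:beta}
h(\beta)\ll|k||a|^2\ll V .
\end{equation}
Write $k=k_1u+k_2v$. Then
\begin{equation}\label{eq:k}
k_1\ll A|k|,\qquad |k_2|\asymp A|k| .
\end{equation}
Only the lower bound needs proof. The component $k'$ of $k$ orthogonal to $u$ has length $|k_2|/|u|$, and $\MRnorm{k-k'}=|\lambda(k-k')|\le2|\Lambda|+\MRnorm{k'}$. As $|k|\ge1$ and $\Lambda$ is tiny, it follows that $|k'|\gg|k|$.

\begin{lemma}\label{lem:bounded}
We have $-\log|\Lambda|\ll\rho^2V$.
\end{lemma}
\begin{proof}
We use the following case of the main theorem of Waldschmidt \cite{Wd}. Let $\gamma_1,\gamma_2,\gamma_3$ be positive numbers in a number field of degree at most $4$, and let $n_i$ be integers with $|n_i|\le e^W$. Suppose that $V_1\le V_2\le V_3$, $e\le E\le e^{V_1}$ and $V_i\ge\max(h(\gamma_i),E|\log\gamma_i|)$. If $\sum n_i\log\gamma_i\neq0$, then
\[
-\log\Bigl|\sum n_i\log\gamma_i\Bigr|\ll V_1V_2V_3\,\frac{(W+\log(EV_3))\log(EV_2)}{(\log E)^{4}} .
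\]
Take $\log\gamma_1=(\lambda-\lambda')(u)/2$, $\log\gamma_2=(\lambda-\lambda')(v)/2$ and $\gamma_3=\beta$. Then $\Lambda=k_1\log\gamma_1+k_2\log\gamma_2-\log\gamma_3$. The coordinates of $u$ and $v$ in the basis $a,b$ lie in $[0,\rho]$, so $h(\gamma_1),h(\gamma_2)\ll A$.

The directions strictly between $a$ and $b$ include that of $u$, and they lie on a single arc of level $B/2$. By \eqref{eq:turn} all three logarithms are at most $e^{-\kappa B/3}$ in absolute value. So we may take $\log E=\kappa B/3$, $V_1=V_2\asymp A$, $V_3\asymp V$ and $W\ll\log A$. The resulting bound is $O(A^2V/B^2)$.
\end{proof}

From now on we may assume that $\rho$ exceeds a large absolute constant. In particular both parents $v$ and $u-v$ lie in $\mathcal C$.

\subsection{Traces as rational functions}
Let $x=(x_1,x_2)$ be variables, and put
\[
q=x_1^2+x_2^2,\qquad Y_b=x_1(x_1^2-x_2^2),\qquad Y_c=x_2(x_1^2-x_2^2),\qquad Y_{ib+jc}=Y_b^iY_c^j
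\]
for $i,j\in\ZZ$. The functions
\[
t_a(x)=\frac{q}{x_1x_2},\qquad t_b(x)=\frac{1+x_1^2q^2}{Y_b},\qquad t_c(x)=\frac{1+x_2^2q^2}{Y_c}
\]
satisfy $t_a^2+t_b^2+t_c^2=t_at_bt_c$. Indeed, with $s=x_1/x_2$, $y=1/Y_b$ and $yy'=t_a^2/(t_a^2-4)$ they equal $s+1/s$, $y+y'$ and $ys+y'/s$, so that $(t_c-st_b)(t_c-t_b/s)=-t_a^2$. Recursion along the Farey tree now defines $t_w(x)=t_{-w}(x)$ for every primitive $w$, as a polynomial in these three functions, and \eqref{eq:fricke} holds identically.

Define $\xi=(\xi_1,\xi_2)$ with $\xi_1>\xi_2>0$ by $\xi_1/\xi_2=e^{\lambda'(a)/2}$ and $Y_b(\xi)=e^{-\lambda'(b)/2}$. By \eqref{eq:alpha} and \eqref{eq:lambda} for the basis $a,b$,
\[
t_w(\xi)=t_w,\qquad Y_w(\xi)=e^{-\lambda'(w)/2}.
\]
The vector $b$ lies within distance $1$ of the ray through $a$, so $\lambda'(b)=\MRnorm b+O(1)$. Hence, for an absolute constant $c_0>0$,
\begin{equation}\label{eq:xi}
0<\xi_i\le e^{-c_0B},\qquad h(\xi_i)\ll B .
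\end{equation}
The numbers $\xi_1,\xi_2,r,\beta$ generate a field of degree at most $12$.

Write $P\prec P'$ if each coefficient of $P$ is bounded in absolute value by the corresponding coefficient of $P'$.

\begin{lemma}\label{lem:T}
For primitive $w\in\mathcal C$ the function $T_w=Y_wt_w(x)$ lies in $\ZZ[x]$, has constant term $1$, and satisfies $T_w\prec(1+q^3)^{2\rho(w)-1}$.
\end{lemma}
\begin{proof}
This is clear for $T_b$, $T_c$ and $T_{b+c}=T_bT_c-q(x_1^2-x_2^2)^2$. Any other $w$ is the sum of a basis $w',w''\in\mathcal C$ with $w''-w'\in\mathcal C$, and \eqref{eq:fricke} gives
\[
T_w=T_{w'}T_{w''}-Y_{w'}^2T_{w''-w'} .
\]
We have $Y_{w'}^2\prec q^{3\rho(w')}$. By induction the first term is $\prec(1+q^3)^{2\rho(w)-2}$ and the second is $\prec q^3(1+q^3)^{2\rho(w)-2}$.
\end{proof}

Let $\gamma\in\ZZ[[x]]$ be the root with constant term $1$ of
\begin{equation}\label{eq:gamma}
\gamma^2-T_u\gamma+Y_u^2=0,
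\end{equation}
which exists by Hensel's lemma. Put
\begin{equation}\label{eq:G}
S=2\gamma-T_u,\qquad U=\gamma T_v-Y_v^2T_{u-v},\qquad G=\gamma^{k_1}(U/S)^{k_2}.
\end{equation}
These series have integer coefficients and constant term $1$. By Lemma~\ref{lem:T} they are holomorphic on the polydisc $\Delta=\{|x_1|,|x_2|\le1/A\}$. There $\gamma,S,U=1+O(A^{-5})$, and so $G=1+O(A^{-2})$. At $\xi$ we have
\begin{equation}\label{eq:meaning}
\gamma=Y_ur,\qquad U/S=Y_v\alpha_+,\qquad G=Y_kr^{k_1}\alpha_+^{k_2}.
\end{equation}
In particular $h(\gamma(\xi))\ll A$ and
\begin{equation}\label{eq:value}
G(\xi)=\beta e^{\Lambda}.
\end{equation}

The next lemma says that $G$ has large degree on every curve we shall meet. The degree of a function on a curve is its number of poles on the smooth projective model, counted with multiplicity.

\begin{lemma}\label{lem:degree}
Let $K_1\ge1$ and let $\rho$ be large in terms of $K_1$. Let $Z$ be an irreducible complex plane curve through the origin, with $\deg Z\le K_1\rho$, on which $Y_bY_c$ is not identically zero. Adjoin to $\CC(Z)$ either root $\gamma$ of \eqref{eq:gamma}, and define $S,U,G$ in the resulting field by \eqref{eq:G}. Then $\gamma SU\ne0$ and $\deg G\gg\rho A|k|$.
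\end{lemma}
\begin{proof}
At a place above the origin $T_u$ is a unit and $Y_u$ vanishes to order at least $3\rho$. Thus $\deg t_u\ge3\rho$. Put $r=\gamma/Y_u$, so that $r+r^{-1}=t_u$, and define $\alpha_\pm$ as before. Then \eqref{eq:alpha} and \eqref{eq:meaning} hold in our field. Since $t_u$ is nonconstant, $\gamma SU\ne0$.

Let $p$ be a zero of $t_u^2-4$, of order $n_p$. Then $\sum n_p\ge6\rho$. At $p$ the function $r$ is a unit, and $\alpha_+\alpha_-$ has a pole of order $n_p$. Call $p$ \emph{good} if $\alpha_+$ has a pole of order at least $n_p/2$.

Suppose that $p$ is not good. Then $\alpha_-$ has a pole of order $m_p>n_p/2$, and by \eqref{eq:alpha} every $t_{v+ju}$ has a pole of order exactly $m_p$. We claim that every $t_w$ has a pole of order exactly $m_p|\det(u,w)|$. Indeed, if $|\det(u,w)|\ge2$, then $w=w'+w''$ for a basis $w',w''$ such that $\det(u,w')$ and $\det(u,w'')$ are nonzero and of the same sign. By induction the first term dominates in $t_w=t_{w'}t_{w''}-t_{w'-w''}$.

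In particular $t_bt_c$ has a pole of order $m_p\rho$ at $p$. But $\deg(t_bt_c)\le24\deg Z$. So the places that are not good contribute at most $48K_1\le\rho$ to $\sum n_p$. The good places now give $\deg(r^{k_1}\alpha_+^{k_2})\ge2\rho|k_2|$.

Finally, the coordinates of $k$ in the basis $b,c$ are $O(B|k|)$, so $\deg Y_k\ll B|k|\deg Z\ll K_1A|k|$. The lemma follows from \eqref{eq:meaning} and \eqref{eq:k}.
\end{proof}

\subsection{The auxiliary polynomial}
For an integer polynomial $P$ let $\ell(P)$ be the logarithm of the sum of the absolute values of its coefficients. Call $\sigma(P)=\deg P+\ell(P)/\log A$ the \emph{size} of $P$. We set $\ell(0)=\sigma(0)=0$. Let $K$ be a large integer, to be fixed in Lemma~\ref{lem:vanish}, and put
\[
J=4K^2,\qquad D=\lceil JV/B\rceil,\qquad N=KD .
\]
Then $A^{1/3}\rho\le D\le A^3$ and $NB\ll_KV$. It therefore suffices to derive a contradiction from
\begin{equation}\label{eq:hyp}
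|\Lambda|\le e^{-NB},
\end{equation}
which we now assume.

We run one construction twice, first in the plane and then on a curve. So fix $K_1\ge1$ and let $f$ be one of the following.
\begin{itemize}
\item[(a)] $f=0$. We then put $\eta=D\log A$.
\item[(b)] An irreducible $f\in\ZZ[x]$ with $f(0)=f(\xi)=0$ and $\sigma(f)\le K_1\rho$. We then put $\eta=D\rho\log A/\deg f$.
\end{itemize}
In both cases $D\log A\ll_{K_1}\eta$, and $\eta=o(DB)$ as $A\to\infty$ by \eqref{eq:rho}. We take $\rho$ large in terms of $K_1$, and $A$ large in terms of $K$ and $K_1$.

\begin{lemma}\label{lem:aux}
There are $P_0,\dots,P_{J-1},Q\in\ZZ[x]$, with $\deg P_j\le D$, $\deg Q<N$ and $\ell(P_j),\ell(Q)\ll_{K,K_1}\eta$, such that
\[
\Phi=\sum_{j<J}P_jG^j-fQ
\]
vanishes to order at least $N$ at the origin. The $P_j$ are not all zero, and no nonzero $P_j$ is a multiple of $f$.
\end{lemma}
\begin{proof}
By Bombieri and Vaaler \cite[Thm.~1]{BV}, an integer $m\times n$ matrix $\mathsf M$ of rank $m<n$ annihilates a nonzero integer vector $z$ with $|z|_\infty^{2(n-m)}\le\det(\mathsf M\mathsf M^{T})$. This determinant is at most $\det(I+\mathsf M^{T}\mathsf M)$. By Hadamard's inequality,
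\[
\log|z|_\infty\le\frac1{2(n-m)}\sum_{\text{columns }\mathsf c}\log(1+|\mathsf c|^2).
\]
Deleting dependent rows shows that this last bound holds whatever the rank.

Our unknowns are the coefficients of the $P_j$ and of $Q$, and there are $\binom{N+1}2$ equations. By Cauchy's estimate on $\Delta$, a column belonging to some $P_j$ contributes $O_K(D\log A)$ to the sum. In case (a) we take $Q=0$. There are at least twice as many unknowns as equations, and the claim follows.

In case (b) let $\delta=\deg f$, and let $m_0\le\delta$ be the order of $f$ at the origin. In the $P_j$ we allow only monomials not divisible by the leading monomial of $f$, for a graded monomial order. Their number lies between $\delta D/2$ and $2\delta D$. We require $\deg Q<N-m_0$, so that a nonzero solution cannot have all $P_j=0$. The unknowns outnumber the equations by at least $J\delta D/2-m_0N\ge\delta D$. The sum over the columns is
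\[
\ll_K\delta D^2\log A+D^2(1+\ell(f))\ll_{K,K_1}D^2\rho\log A .
\]
Dividing by $\delta D$ proves the claim.
\end{proof}

Put $\Psi=\sum_jP_j(e^{-\Lambda}G)^j$. Call a derivation $\partial=\phi_1\partial_{x_1}+\phi_2\partial_{x_2}$ \emph{admissible} if $\partial f=0$ and $\phi_1,\phi_2\in\ZZ[x]$ have size at most $\sigma_0=(K_1+1)\rho$.

\begin{lemma}\label{lem:vanish}
Let $K$ be a sufficiently large absolute constant. Then $\partial^n\Psi(\xi)=0$ for every admissible $\partial$ and all $0\le n\le D/\sigma_0$.
\end{lemma}
\begin{proof}
The implied constants in this proof are absolute. Put $\Dcal=\gamma US^2\partial$. Since $\gamma US^2$ is a unit on $\Delta$, it suffices to show that $\Dcal^n\Psi(\xi)=0$ in the stated range.

By \eqref{eq:gamma} we have $S\partial\gamma=\gamma\,\partial T_u-\partial(Y_u^2)$. Hence $\Dcal x_1$, $\Dcal x_2$, $\Dcal\gamma$ and $\psi=\Dcal G/G$ are integer polynomials in $x$ and $\gamma$. By Lemma~\ref{lem:T} they have degree $O(1)$ in $\gamma$, degree $O(\sigma_0)$ in $x$, and $\ell=O(\sigma_0\log A)$. Define integer polynomials in $x,\gamma$ by $P_{j,0}=P_j$ and $P_{j,n+1}=\Dcal P_{j,n}+j\psi P_{j,n}$. Then $\Dcal^n(P_jG^j)=P_{j,n}G^j$, and for $n\le D/\sigma_0$ induction gives
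\begin{equation}\label{eq:Pjn}
\deg_\gamma P_{j,n}\ll n,\qquad\deg_xP_{j,n}\ll D,\qquad\ell(P_{j,n})\le\ell(P_j)+O(D\log A).
\end{equation}
In the same way $\deg_\gamma\Dcal^nQ\ll n$ and $\ell(\Dcal^nQ)\le\ell(Q)+O(D\log A)$.

By \eqref{eq:value},
\[
\theta:=\Dcal^n\Psi(\xi)=\sum_jP_{j,n}(\xi,\gamma(\xi))\beta^j
\]
is algebraic of degree at most $12$. For large $A$ we have $\ell(P_{j,n})\le DB$. So \eqref{eq:rho}, \eqref{eq:beta} and \eqref{eq:xi} give
\[
h(\theta)\ll DB+(D/\rho)A+JV\ll DB .
\]
On the other hand, $\Dcal^n\Phi=\sum_jP_{j,n}G^j-f\Dcal^nQ$ vanishes to order at least $N-D$ at the origin. For large $A$ it is bounded by $e^{DB}$ on $\Delta$. Schwarz's lemma gives
\[
|\Dcal^n\Phi(\xi)|\le e^{DB}(Ae^{-c_0B})^{N-D}.
\]
Since $f(\xi)=0$, we also have $|\theta-\Dcal^n\Phi(\xi)|\le e^{DB}|\Lambda|$. By \eqref{eq:hyp}, $|\theta|\le e^{-c'KDB}$ with an absolute $c'>0$. A nonzero $\theta$ satisfies $|\theta|\ge e^{-12h(\theta)}$, so $\theta=0$ once $K$ is large.
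\end{proof}

We fix $K$, and eliminate $G$.

\begin{lemma}\label{lem:elim}
For every admissible $\partial$ there is $F\in\ZZ[x]$ with the following properties.
\begin{itemize}
\item[(i)] $\deg F\ll_{K_1}D$ and $\ell(F)\ll_{K_1}\eta$.
\item[(ii)] On $\Delta$, $F$ is a linear combination of $\Psi,\partial\Psi,\dots,\partial^{J-1}\Psi$ with holomorphic coefficients.
\item[(iii)] Let $Z$ be a curve as in Lemma~\ref{lem:degree}. Suppose that $\partial$ induces a nonzero derivation of $\CC(Z)$, and that no nonzero $P_j$ vanishes identically on $Z$. Then $F$ does not vanish identically on $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal J=\{j:P_j\ne0\}$, and put
\[
W(x,\gamma)=\det(P_{j,n})_{j\in\mathcal J,\ 0\le n<\#\mathcal J},\qquad F=W(x,\gamma)\,W(x,T_u-\gamma).
\]
The product is symmetric in the two roots of \eqref{eq:gamma}, and has bounded degree in them. So it is an integer polynomial in $x$, $T_u$ and $Y_u^2$, and (i) follows from \eqref{eq:Pjn}. Cramer's rule, applied to the equations $\sum_jP_{j,n}(e^{-\Lambda}G)^j=\Dcal^n\Psi$, gives (ii).

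If $F$ vanishes on $Z$, then so does $W(x,\gamma)$ for one of the two roots $\gamma$. Work in the corresponding field of Lemma~\ref{lem:degree}. There $\Dcal$ is a nonzero derivation, so its constants are $\CC$, and $W\prod_{j\in\mathcal J}G^j$ is the Wronskian of the functions $P_jG^j$, $j\in\mathcal J$. These functions are therefore linearly dependent over $\CC$. Thus $G$ is a root of a nonzero polynomial whose coefficients have degree at most $D$ in $x$. Gauss's lemma, applied at every place, gives $\deg G\le2D\deg Z\le2K_1\rho D$. As $D\ll V/B=o(A|k|)$, this contradicts Lemma~\ref{lem:degree}.
\end{proof}

\subsection{Descent to a curve}
Let $f,g\in\ZZ[x]$ be nonzero and coprime in $\QQ[x]$, and let $I$ be their intersection multiplicity at $\xi$. Then
\begin{equation}\label{eq:bezout}
c_0BI\le\ell(f)\deg g+\ell(g)\deg f .
\end{equation}
Indeed, their resultant in $x_2$ is a nonzero polynomial in $\ZZ[x_1]$ that vanishes to order at least $I$ at $\xi_1$. By Jensen's formula its Mahler measure is at least $\xi_1^{-I}$. The Sylvester determinant shows that the logarithm of this measure is at most the right side of \eqref{eq:bezout}.

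\begin{proof}[Proof of Theorem~\ref{thm:separation}]
First take case (a), with $K_1=1$. The derivations $\partial_{x_1}+j\partial_{x_2}$, $0\le j\le D$, are admissible. By Lemma~\ref{lem:vanish}, $\Psi$ has multiplicity at least $D/\rho$ at $\xi$. Apply Lemma~\ref{lem:elim} to $x_1\partial_{x_1}+x_2\partial_{x_2}$, with $Z$ a general line through the origin. We obtain a nonzero $F_0\in\ZZ[x]$ of size $O(D)$, whose multiplicity at $\xi$ is at least $D/\rho-J\gg D/\rho$.

The logarithmic Mahler measure is additive, and it differs from $\ell(P)$ by $O(\deg P)$. So the sizes of the irreducible factors of $F_0$, counted with repetition, add up to $O(D)$. Hence some irreducible factor $f$ has multiplicity $m\ge1$ at $\xi$ and satisfies $\sigma(f)\le K_2m\rho$, where $K_2\ge1$ is absolute.

If $m\ge2$, apply \eqref{eq:bezout} to $f$ and a nonzero partial derivative of $f$. This gives $m(m-1)B\ll m^2\rho^2\log A$, contrary to \eqref{eq:rho}. So $m=1$. Also $|f(0)|=|f(0)-f(\xi)|\le e^{\ell(f)-c_0B}<1$, and so $f(0)=0$.

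Now take case (b), with this $f$ and $K_1=K_2$. The derivation $\partial=f_{x_2}\partial_{x_1}-f_{x_1}\partial_{x_2}$ is admissible. Let $F$ be given by Lemma~\ref{lem:elim}, and let $Z$ be a complex component of the curve $f=0$ through the origin. A rational polynomial that vanishes on $Z$ is a multiple of $f$. This is not so for the nonzero $P_j$, for a nonzero partial derivative of $f$, or for $Y_bY_c$, which is nonzero at $\xi$. So (iii) applies, and $F$ is coprime to $f$.

The curve $f=0$ is smooth at $\xi$, and $\partial$ is tangent to it and nonzero there. By Lemma~\ref{lem:vanish} and (ii), $f$ and $F$ meet at $\xi$ with multiplicity at least $D/\sigma_0-J\gg D/\rho$. Now \eqref{eq:bezout} and (i) give
\[
BD/\rho\ll D\,\ell(f)+\eta\deg f\ll D\rho\log A .
\]
This contradicts \eqref{eq:rho}. So \eqref{eq:hyp} is false, and the theorem follows.
\end{proof}

\section{Caps in rational directions}
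For $0\ne n\in\ZZ^2$ let $\tau_n=\max_{z\in B_X}z\cdot n/|n|$. Let $\omega(n,\delta)$ be the diameter of the cap
\[
\{z\in B_X:z\cdot n/|n|\ge\tau_n-\delta\}.
\]
Write $n^\perp$ for the rotation of $n$ by a right angle. The next statement collects Lemmas 3, 7 and 8 of \cite{Ri}, together with the upper bound established in the proof of Lemma~6 there.

\begin{prop}[Risager]\label{prop:caps}
There are constants $c_1,\dots,c_4>0$ with the following property. Let $H\ge1$ and $\delta>0$. Call a primitive $n$ \emph{unresolved} if it makes an angle less than $c_1e^{-c_2H}$ with an outward normal at some point of an arc $\Gamma$ of level $H$.
\begin{itemize}
\item[(i)] If a primitive $n$ is not unresolved, then $\omega(n,\delta)\ll\delta e^{c_2H}$.
\item[(ii)] Let $n$ be unresolved, and let $u,v$ be the primitive vectors at the ends of $\Gamma$, with $|u|_\infty\le|v|_\infty\le H$. Then $u,v$ is a basis of $\ZZ^2$, and
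\[
\omega(n,\delta)\ll\delta e^{c_2H}+\frac1{H|u|},\qquad|\lambda_{u|v}(n^\perp)|\ll|n|e^{-c_3H}.
\]
\item[(iii)] If $T\ge1$ and $H\ge c_4\log(2T)$, there are $O(\log^2(2T))$ unresolved $n$ with $|n|\le T$.
\end{itemize}
\end{prop}

\begin{cor}\label{cor:caps}
For large $R$ and $L=\log R$,
\[
\sum_{0<|n|\le L^6}\frac{\omega(n,R^{-1/4})}{|n|}\ll\frac{(\log L)^4}{L^{7/4}} .
\]
\end{cor}
\begin{proof}
Take $H=L/(8c_2)$ and $\delta=R^{-1/4}$. The terms $\delta e^{c_2H}=R^{-1/8}$ are negligible. Let $n$ be unresolved with $|n|\le L^6$. Comparing Theorem~\ref{thm:separation} with (ii) gives $H\ll(|n||u|)^{4/3}\log H$, and so
\[
\frac1{H|u||n|}\ll\frac{\log L}{L^{7/4}} .
\]
There are $O((\log L)^2)$ such $n$. Summing over their multiples costs one more factor $\log L$.
\end{proof}

\section{Exponential sums with reciprocal phase}
In this section $\nu$ is either the constant function $1$ or the M\"obius function $\mu$. Long sums are covered by a known estimate going back to Walfisz \cite{Wf} and Liu \cite{Li}.

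\begin{lemma}\label{lem:long}
Let $y$ be large, $y^{1/5}\le P\le y$ and $P<P'\le2P$. For every $E\ge1$,
\[
\sum_{P<g\le P'}\nu(g)\ee(y/g)\ll_E P\bigl((\log y)^{-E}+(P/y)^{1/2}\bigr)(\log y)^6 .
\]
\end{lemma}
\begin{proof}
By \cite[Lemma~3]{Su}, for $Z,y'\ge4$ and $Z<Z'\le2Z$ we have
\[
\sum_{Z<g\le Z'}\ee(y'/g)\ll Z\exp\bigl(-c(\log Z)^3/(\log y')^2\bigr)+Z^2/y'
\]
with an absolute $c>0$. This settles $\nu=1$. By \cite[Lemma~5]{Su}, a bilinear sum $\sum_{P<mn\le P'}a_mb_n\ee(y/(mn))$, with $m,n$ in dyadic ranges above $y^{1/15}$, is
\[
\ll_E\bigl(P^{1/2}(\log y)^{-E}+Py^{-1/2}\bigr)\|a\|_2\|b\|_2(\log y)^{1/2}.
\]
With $z=P^{1/3}$, Vaughan's identity reads $\mu=-\mu_{\le z}*\mu_{\le z}*1+\mu_{>z}*(\mu_{>z}*1)$ on $(P,P']$. Apply the first bound to the unweighted variable in the first term, which exceeds $P^{1/3}$. Apply the second bound to the second term, after dyadic subdivision. All coefficients are bounded by the divisor function, and the claim follows.
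\end{proof}

For short sums we factor out a bounded number of primes and sample them at random. The moment bound \eqref{eq:moment} below is the elementary form of Rudin's inequality, used much as in Chang's lemma \cite{Ch}.

\begin{lemma}\label{lem:short}
For $\eps>0$, $y\ge3$ and $D\le y^{1/3}$,
\[
\sum_{g\le D}\frac{\nu(g)}g\,\ee(y/g)\ll_\eps(\log y)^\eps .
\]
\end{lemma}
\begin{proof}
We may assume that $\eps$ is small and $y$ is large. It suffices to prove the bound $O_\eps(L^{4\eps})$, where $L=\log y$. Put
\[
r=\lceil6/\eps\rceil+1,\qquad J=\lceil L^\eps\rceil,\qquad k=rJ,\qquad P_0=\exp(L^{2\eps}).
\]

\emph{Factoring out primes.} The $g$ divisible by the square of a prime above $P_0$ contribute $O(L/P_0)$. Those with at most $r$ prime factors above $P_0$, counted with multiplicity, contribute $O(\log P_0(\log L)^r)$. So we may restrict to the $g$ that have a factorization
\[
g=p_1\cdots p_rPm,\qquad P_0<p_1<\dots<p_r<P\le D,
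\]
where the $p_i$ and $P$ are primes and $m$ has no prime factor in $(P_0,P]$. This factorization is unique, and $\nu(g)=\nu(2)^{r+1}\nu(m)$.

The sum of $1/m$ over such $m$ in any interval $[Z,ZP^k]$ is $O(k\log P_0)$. To see this, split off the $P_0$-smooth part of $m$, and use the sieve bound that for $t\ge P$ only $O(t/\log P)$ integers up to $t$ have no prime factor $\le P$. We may therefore replace the range $m\le D/(p_1\cdots p_rP)$ by $P^k<m\le D$, at a total cost $O(k\log P_0(\log L)^{r+1})=O(L^{4\eps})$. Since $\sum1/P\ll\log L$, it now suffices to show for each $P$ that
\begin{equation}\label{eq:goal}
\sum_{P^k<m\le D}\frac1m\Biggl|\sum_{P_0<p_1<\dots<p_r<P}\frac1{p_1\cdots p_r}\,\ee\Bigl(\frac{y}{Pmp_1\cdots p_r}\Bigr)\Biggr|\ll1 .
\end{equation}
From here on $m$ runs over all integers in $(P^k,D]$. Put $\Sigma=\sum_{P_0<p<P}1/p\ll\log L$. If $\Sigma<1/L$, then \eqref{eq:goal} is trivial, so assume $\Sigma\ge1/L$. The integers $a_m=\lfloor y/(Pm)\rfloor$ are distinct, because $PD^2\le y$.

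\emph{Sampling.} Choose $k$ independent random primes $p_{i,j}\in(P_0,P)$, for $1\le i\le r$ and $1\le j\le J$. Each takes the value $p$ with probability $1/(p\Sigma)\le L/P_0$. For $\mathbf j\in\{1,\dots,J\}^r$ put
\[
n_{\mathbf j}=p_{1,j_1}\cdots p_{r,j_r},\qquad q=\prod_{i,j}p_{i,j},\qquad F(a)=J^{-r}\sum_{\mathbf j}\ee(a/n_{\mathbf j}).
\]
The inner sum in \eqref{eq:goal} equals $(\Sigma^r/r!)(\EE F(a_m)+O(L/P_0))$. So it suffices to prove that
\begin{equation}\label{eq:goal2}
\EE\sum_m\frac{|F(a_m)|}m\ll\frac1L .
\end{equation}

Let $\mathcal G$ be the event that the $k$ primes are distinct and that $\sum c_{\mathbf j}/n_{\mathbf j}\ne0$ for all integers $c_{\mathbf j}$ with $0<\sum|c_{\mathbf j}|\le2k$. Each such sum is a nonzero multilinear polynomial in the $k$ variables $1/p_{i,j}$, so it vanishes with probability at most $kL/P_0$. There are at most $(2J^r+1)^{2k}=P_0^{o(1)}$ of these sums. Hence $\mathcal G$ fails with probability $O(L^{-2})$, which is acceptable in \eqref{eq:goal2}.

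On $\mathcal G$, two sums of $k$ terms $1/n_{\mathbf j}$ are congruent modulo $1$ only if they have the same terms, since both sums lie in $(0,1)$. By orthogonality,
\begin{equation}\label{eq:moment}
\sum_{a\bmod q}|F(a)|^{2k}\le q\,k!\,J^{-rk}\le q\,(k/J^r)^k .
\end{equation}
Group the $m$ according to $a_m$ modulo $q$. By Cauchy--Schwarz we have, on $\mathcal G$,
\[
\Bigl(\sum_m\frac{|F(a_m)|^k}m\Bigr)^2\le(k/J^r)^k\sum_{m,m'}\frac{q\,1_{q\mid a_m-a_{m'}}}{mm'} .
\]
A given tuple of primes has probability $1/(q\Sigma^k)\le L^k/q$. If $m\ne m'$, then $0<|a_m-a_{m'}|\le y$. This integer has at most $2L$ prime factors, so $q$ divides it for at most $(2L)^k$ tuples. If $m=m'$ there are at most $P^k$ tuples, and $\sum_m m^{-2}\le P^{-k}$. Therefore
\[
\EE\,1_{\mathcal G}\Bigl(\sum_m\frac{|F(a_m)|^k}m\Bigr)^2\le(k/J^r)^k\bigl(L^2(2L^2)^k+L^k\bigr)\le(4kL^2/J^r)^k .
\]
Since $\sum_m1/m\le L$, H\"older's inequality gives
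\[
\EE\,1_{\mathcal G}\sum_m\frac{|F(a_m)|}m\le L\,(4kL^2/J^r)^{1/2}\ll L^2J^{-(r-1)/2}\le\frac1L .
\]
This proves \eqref{eq:goal2}.
\end{proof}

\section{Smoothing and summing over dilations}
We use the smoothing and slicing of \cite[Secs.~5--6]{Ri}, but we sum over the dilation factor before taking absolute values. Let $R$ be large, and put
\[
L=\log R,\qquad Q=L^3,\qquad Y=\exp(L^{1/3}).
\]
Fix $c$ with $\MRnorm{\cdot}\le c|\cdot|$. Let $\varphi\ge0$ be smooth, radial, of mass $1$ and supported in the unit disc, and put $\varphi_Q(z)=Q^2\varphi(Qz)$. For $t\ge Y$ let $t_\pm=t\pm c/Q$ and
\[
N^\pm(t)=\sum_{n\in\ZZ^2}(1_{t_\pm B_X}*\varphi_Q)(n).
\]
Then $N^-(t)\le N_X(t)\le N^+(t)$.

For $n\ne0$ let $f_n(s)$ be the length of the slice $\{z\in B_X:z\cdot n/|n|=s\}$. This function is even, continuous, concave on $[-\tau_n,\tau_n]$, and zero at $\pm\tau_n$. So $w_n=-f_n'$ is nonnegative and increasing on $(0,\tau_n)$, and for $0<\delta\le\tau_n$ we have
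\begin{equation}\label{eq:w}
\int_0^{\tau_n}w_n\ll1,\qquad w_n(s)\ll\frac1{\tau_n-s},\qquad\int_{\tau_n-\delta}^{\tau_n}w_n\le\omega(n,\delta).
\end{equation}
Note also that $\tau_n\asymp1$. Integration by parts gives
\[
\widehat{1_{t_\pm B_X}}(n)=\frac{t_\pm}{\pi|n|}I_n^\pm(t),\qquad I_n^\pm(t)=\int_0^{\tau_n}w_n(s)\sin(2\pi t_\pm|n|s)\,ds\ll1 .
\]
We apply Poisson summation, and use $\widehat\varphi(z)\ll(1+|z|)^{-3}$. Replacing the factor $t_\pm$ by $t$ costs $O(1)$, and the frequencies $|n|>Q^2$ contribute $O(t/Q)$. Thus
\begin{equation}\label{eq:poisson}
N^\pm(t)=\vol(B_X)t^2+t\sum_{0<|n|\le L^6}\frac{\widehat\varphi(n/Q)}{\pi|n|}I_n^\pm(t)+O(1+t/Q).
\end{equation}

\begin{lemma}\label{lem:dilations}
For $\nu\in\{1,\mu\}$ and $0<|n|\le L^6$,
\[
\sum_{g\le R/Y}\frac{\nu(g)}gI_n^\pm(R/g)\ll_\eps L^\eps\omega(n,R^{-1/4})+L^{-10}.
\]
\end{lemma}
\begin{proof}
With $y=R|n|s$, the sine in $I_n^\pm(R/g)$ is the imaginary part of $\ee(\pm c|n|s/Q)\,\ee(y/g)$. The first factor does not depend on $g$. Put $\delta=R^{-1/4}$.

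Consider first $g\le R^{1/4}$. By the second mean value theorem and \eqref{eq:w}, the integral over $s\le\tau_n-\delta$ is $O(g/(R\delta))$. This contributes $O(R^{-1/2})$ in all. For $s>\tau_n-\delta$ we have $R\ll y\ll RL^6$, and we sum over $g$ under the integral. Lemma~\ref{lem:short} and \eqref{eq:w} give $O_\eps(L^\eps\omega(n,\delta))$.

Now let $R^{1/4}<g\le R/Y$. The range $s\le Y^{-1/2}$ trivially contributes $O(LY^{-1/2})$. For larger $s$ we have $y^{1/5}\le g\le yY^{-1/2}$. Lemma~\ref{lem:long} with $E=17$, dyadic subdivision and partial summation bound the sum over $g$ by $O(L^7(L^{-17}+Y^{-1/4}))=O(L^{-10})$.
\end{proof}

\section{Counting simple closed geodesics}
\begin{thm}\label{thm:primitive}
For every $\eps>0$, the number of oriented simple closed geodesics of length at most $R$ on the modular punctured torus satisfies
\[
P_X(R)=\frac{\vol(B_X)}{\zeta(2)}R^2+O_\eps\left(\frac R{(\log R)^{7/4-\eps}}\right).
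\]
\end{thm}
\begin{proof}
M\"obius inversion gives $P_X(R)=\sum_g\mu(g)(N_X(R/g)-1)$. We treat large $g$ as in \cite[Sec.~7]{Ri}, by the classical bound $\sum_{g\le t}\mu(g)\ll te^{-c'\sqrt{\log t}}$ \cite[Eq.~(6.17)]{MV}. It gives
\[
\sum_{g>R/Y}\mu(g)(N_X(R/g)-1)=\sum_{0<\MRnorm w\le Y}\ \sum_{R/Y<g\le R/\MRnorm w}\mu(g)\ll Y^2Re^{-c'\sqrt L/2}\ll\frac R{L^2},
\]
and also $R^2\sum_{g>R/Y}\mu(g)g^{-2}\ll R/L^2$.

For $g\le R/Y$, the term $\mu(g)N_X(R/g)$ lies between the two numbers
\[
\tfrac12(1+\mu(g))N^\pm(R/g)-\tfrac12(1-\mu(g))N^\mp(R/g).
\]
Insert \eqref{eq:poisson} and sum over $g$. The main terms give $\vol(B_X)R^2\sum_{g\le R/Y}\mu(g)g^{-2}$. The error terms, together with the terms $-\mu(g)$ from the origin, give $O(R/Y+RL/Q)=O(R/L^2)$. By Lemma~\ref{lem:dilations} and Corollary~\ref{cor:caps}, the nonzero frequencies contribute
\[
\ll_\eps R\sum_{0<|n|\le L^6}\frac{L^\eps\omega(n,R^{-1/4})+L^{-10}}{|n|}\ll_\eps\frac R{L^{7/4-2\eps}} .
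\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{rem:barrier}
Suppose that a supporting functional at a point of irrational direction equals $\tau d$, where $\tau>0$ and $d$ is a primitive integral functional. Then the error in Theorem~\ref{thm:primitive} is not $o(R/(\log R)^2)$.

To see this, let $p$ be a large prime and $H=(3/\kappa)\log p$. The arc of level $H$ containing the point subtends an angle $\gg H^{-2}$ at the origin. The line $d(w)=p$ therefore has $\gg p/H^2$ lattice points in the corresponding sector, and all but $O(1)$ of them are primitive. By \eqref{eq:turn} each has norm $\tau p+O(p^{-2})$. So $P_X$ increases by $\gg p/(\log p)^2$ on an interval where the main term changes by $o(1)$.
\end{remark}

Since $2\operatorname{arcosh}(3x/2)=2\log(3x)+O(x^{-2})$, Theorem~\ref{thm:primitive} and \eqref{eq:markov} prove Theorem~\ref{thm:main}, with $C=2\vol(B_X)/\pi^2$.

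\end{document}
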